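\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[left=2.75cm,right=2.75cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Q}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\conv}{conv}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Graphs with one obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \textit{obstacle number} at most one if its vertices can be placed in the plane so that a single polygon blocks exactly the segments between nonadjacent vertices.
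We prove that recognizing these graphs is complete for the existential theory of the reals, whether or not the polygon is required to lie in the outer face.
To our knowledge, computing the obstacle number was not previously known to be NP-hard.
We prove the same for an outer obstacle and vertices on a circle, even among graphs that can be so represented in convex position. This proof composes three projections of the circle into a M\"obius transformation, following Dobbins and Lee.
The results answer two questions of Firman, Kindermann, Klawitter, Klemz, Klesen, and Wolff.
\end{abstract}

\section{Introduction}

A \df{drawing} of a graph places the vertices in the plane, no three on a line, and joins adjacent vertices by segments.
The segment between two nonadjacent vertices is a \df{non-edge}.
An \df{obstacle representation} is a drawing together with simple polygons, called obstacles, that avoid all vertices and edges and together meet every non-edge.
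The \df{obstacle number} of a graph is the least number of obstacles in such a representation.
Each obstacle lies in one \df{face}, that is, one component of the complement of the drawing. Conversely, one thin polygon inside a face can meet all non-edges that meet the face.
So the obstacle number is the least number of faces of a drawing that together meet all non-edges.
An \df{outside representation} is a drawing in which every non-edge meets the unbounded face, which we call the outer face.
We call an outside representation \df{convex} when the vertices are in convex position, and \df{circular} when they are on a circle.
All of these notions pass to induced subgraphs.

The obstacle number was introduced by Alpert, Koch, and Laison \cite{AKL}.
Its maximum over graphs with $n$ vertices is $O(n\log n)$ \cite{BCV} and $\Omega(n/\log\log n)$ \cite{Balko}.
The complexity of computing it has remained open, already for one obstacle, and the known hardness results change the problem.
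Johnson and Sar{\i}\"oz proved NP-hardness when the drawing is prescribed \cite{JS}, and Balko et al.\ proved it when the obstacle is prescribed \cite{Balko}.
Chaplick, Lipp, Park, and Wolff proved it for the sandwich problem, in which some adjacencies are left undecided \cite{CLPW}.
Firman et al.\ \cite{Firman} asked for the complexity of finding an outside representation. They also asked whether every graph with a convex representation has a circular one.

We answer these questions. The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. It contains NP; see \cite{SCM}.

\begin{theorem}\label{thmMain}
It is $\ER$-complete to decide whether a graph has obstacle number at most~$1$.
It is also $\ER$-complete to decide whether a graph has an outside representation.
\end{theorem}

\begin{theorem}\label{thmCircle}
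It is $\ER$-complete to decide whether a graph has a circular representation, even among graphs that have a convex representation.
In particular, some graph has a convex representation and no circular one.
\end{theorem}

Recognition was known to be $\ER$-complete for point visibility graphs \cite{CH} and for visibility graphs of polygons with holes \cite{BOZ,HM}. In those problems, whatever blocks a line of sight is built from the vertices of the graph. An obstacle has no such description, and its shape is arbitrary.

The proof of Theorem \ref{thmCircle} builds on the work of Dobbins and Lee on inscribable order types \cite{DL}.
They force a chord to pass on a chosen side of the crossing of two other chords by trapping a point of the configuration between the three.
They then show that a closed chain of such conditions cannot hold on a circle, because the projections through the crossings compose to a M\"obius transformation that moves points in the wrong direction.
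An obstacle supplies the trapped point for free.

\begin{eg}\label{egTrap}
Suppose that in an outside representation the vertices $a,b,c,a',b',c'$ form a convex hexagon in this order.
Suppose that $aa'$, $cc'$, and all sides other than $ca'$ are edges, and that $bb'$ is a non-edge.
Let $p$ be the crossing of $aa'$ and $cc'$.
The polygons $abcp$, $a'b'c'p$, and $c'ap$ are bounded by edges, so they avoid the outer face.
Hence $bb'$ passes through the interior of the remaining triangle $cpa'$, and it strictly separates $p$ from $c$ and $a'$. \qed
\end{eg}

Only crossings that the outer face can reach are controlled in this way, and this is too little to describe an arrangement of lines.
We therefore use the theorem of Dobbins and Lee as a measuring device.
We impose two links of a chain of length three, near the boundary of the disk. The third link must then fail, and this tells us how three chords cross deep inside the disk.
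This proves Theorem \ref{thmCircle}.
For Theorem \ref{thmMain} there is no circle, and M\"obius transformations play no role. As in Example \ref{egTrap}, a non-edge must escape from the regions enclosed by edges, and we use this to forbid crossings.

The reductions start from the following theorem. An \df{orientation} on $[n]$ is an alternating function $\omega$ from ordered triples of distinct elements to $\{+,-\}$. Points \df{realize} $\omega$ when $\omega(i,j,k)=+$ for their counterclockwise triples and $\omega(i,j,k)=-$ for their clockwise triples, with no triple collinear.

\begin{theorem}[Mn\"ev \cite{Mnev}, see also Shor \cite{Shor}]\label{thmMnev}
It is $\ER$-complete to decide whether an orientation is realizable.
\end{theorem}

All the problems in Theorems \ref{thmMain} and \ref{thmCircle} are in $\ER$. Indeed, given the coordinates of the vertices, a real RAM can compute the faces and test them against the non-edges in polynomial time, and this suffices by \cite{EHM}. It remains to prove hardness.

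We prove Theorem \ref{thmCircle} in Section \ref{secCircle} and Theorem \ref{thmMain} in Section \ref{secGeneral}.
Section \ref{secConcluding} contains a lower bound on coordinates and some questions.

We write $[n]=\{1,\dots,n\}$ and assume $n\geq3$.
Circles are oriented counterclockwise, and the words \emph{precedes} and \emph{follows} refer to this orientation along an arc.
For a point $p$ inside a circle, $f_p$ sends a point of the circle to the other end of its chord through $p$. This map is an orientation preserving M\"obius involution.

\section{Representations on a circle}\label{secCircle}

We prove two lemmas in Subsection \ref{subLemmas}. In Subsection \ref{subGraph} we define a graph $H_\omega$ and recover a realization of $\omega$ from any circular representation. We draw $H_\omega$ in Subsection \ref{subDraw}.

\subsection{Gaps and chains}\label{subLemmas}

The first lemma is the gap condition of \cite{Firman}, specialized to two cliques.

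\begin{lemma}\label{lemGap}
Consider a convex representation of a graph whose vertex set is the disjoint union of two cliques $W$ and $K$. Let $w\in W$ and $k\in K$ be nonadjacent.
Then one of the two walks from $w$ to $k$ around the convex hull visits first a set $I\subseteq W$ and then a set $J\subseteq K$, and there is no edge between $I$ and $J$.
\end{lemma}

\begin{proof}
This is clear if $w$ and $k$ are consecutive.
Otherwise, follow a path in the outer face from a point of the non-edge $wk$ until it first meets a side of the convex hull.
This side splits one of the two walks into an initial part $I\ni w$ and a final part $J\ni k$.
An edge between $I$ and $J$ would meet the path, so there is none.
Since $W$ and $K$ are cliques, $J$ avoids $W$ and $I$ avoids $K$.
\end{proof}

The second lemma is due to Dobbins and Lee. It is the reason that their configuration $P_3$ cannot be inscribed. We include their argument \cite[Section 2.1]{DL} in the form we need.

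\begin{lemma}\label{lemChain}
Let $a_1,b_1,c_1,a_2,b_2,c_2,a_3,b_3,c_3$ be in counterclockwise order on a circle, with indices modulo $3$, and let $p_m$ be the crossing of $a_ma_{m+1}$ and $c_mc_{m+1}$.
Suppose that $b_mb_{m+1}$ strictly separates $p_m$ from $c_m$ for $m=1,2$.
Then $p_3$ and $c_3$ are strictly on the same side of $b_3b_1$.
\end{lemma}

\begin{proof}
Write $(x,y)$ for the open counterclockwise arc from $x$ to $y$, and let $f_m=f_{p_m}$.
The map $f_m$ sends $(a_m,c_m)$ onto $(a_{m+1},c_{m+1})$, so $F=f_3\circ f_2\circ f_1$ fixes $a_1$ and $c_1$.
Choose a projective coordinate on the circle with $a_1=0$ and $c_1=\infty$, in which $(a_1,c_1)$ is the positive axis.
Then $F(x)=rx$ for some $r>0$.

The map $f_m$ also sends $(c_{m+1},a_m)$ onto $(c_m,a_{m+1})$, which is contained in $(c_{m+2},a_{m+1})$.
Hence a point $x\in(c_2,a_3)$ is sent successively into $(c_1,a_2)$, $(c_2,a_3)$, and $(c_3,a_1)$.
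So $x<F(x)<0$, which gives $r<1$. Thus $F(b_1)$ precedes $b_1$ on $(a_1,c_1)$.

The hypothesis says that $b_2$ precedes $f_1(b_1)$ and that $b_3$ precedes $f_2(b_2)$.
Therefore $f_3(b_3)$ precedes $F(b_1)$, and so it precedes $b_1$. This is the conclusion.
\end{proof}

\subsection{The graphs $H_\omega$}\label{subGraph}

A realization $(s_1,t_1),\dots,(s_n,t_n)$ is \df{monotone} when $s_1<\dots<s_n$.
We recall why Theorem \ref{thmMnev} also holds for monotone realizations.
Given an orientation, look for an element $e$ such that the relation $\omega(e,i,j)=+$ linearly orders the other elements. If there is none, the orientation is not realizable.
Otherwise $e$ is an extreme point of every realization, and a projective map sending it to infinity in the upward direction gives a monotone realization of the other elements in that order.
Conversely, a point far above a monotone realization can serve as $e$.

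Fix an orientation $\omega$ on $[n]$. Call a triple $i<j<k$ a \df{cup} if $\omega(i,j,k)=+$ and a \df{cap} otherwise.
For increasing $s_r$, the points $(s_r,t_r)$ orient this triple positively exactly when
\begin{equation}\label{eqCup}
t_j<(1-\mu)t_i+\mu t_k,\qquad\text{where}\quad \mu=\frac{s_j-s_i}{s_k-s_i}.
\end{equation}

The graph $H_\omega$ has a clique $K$ with $2n+6$ vertices, which we list in the cyclic order
\begin{equation}\label{eqOrder}
u_{-1},u_0,u_1,\dots,u_{n+1},\ v_{-1},v_0,v_1,\dots,v_{n+1}.
\end{equation}
Let $K[x,y]$ be the interval from $x$ to $y$ in this order. The rest of $H_\omega$ is as follows.
\begin{itemize}
\item[(i)] For each pair $\{u_r,u_{r+1}\}$ and each pair $\{v_r,v_{r+1}\}$, there is a \df{marker} adjacent to these two vertices only.
\item[(ii)] For each cup $i<j<k$, there is a clique $\{w_0,w_1,w_2,w_3\}$, called a \df{pocket}. The neighborhoods of its vertices in $K$ are, respectively,
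\[
\{u_{-1}\},\qquad K[u_i,v_i],\qquad K[u_{j+1},v_{j-1}],\qquad K[u_k,v_k].
\]
\item[(iii)] For each cap there is a pocket defined in the same way, with $u$ and $v$ exchanged.
\item[(iv)] The vertices $w_1,w_2,w_3$ of each cup are adjacent to the vertices $w_1,w_2,w_3$ of each cap.
\end{itemize}
There are no other edges. The graph has $O(n^3)$ vertices and can be computed in polynomial time.

\begin{prop}\label{propSound}
If $H_\omega$ has a circular representation, then $\omega$ has a monotone realization.
\end{prop}

\begin{proof}
We first determine the order of the vertices on the circle.

\begin{claim}\label{claimK}
After a reflection if necessary, $K$ appears counterclockwise in the order \eqref{eqOrder}.
\end{claim}

Let $w\notin K$, and list $K$ in its order around the circle starting from $w$.
By Lemma \ref{lemGap} with $W=\{w\}$, the non-neighbors of $w$ form an initial and a final part of the list. So the neighbors of $w$ form an interval of the list.

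Applied to the markers, this shows that $u_{-1},\dots,u_{n+1}$ are consecutive in $K$, in this order or its reverse, and likewise $v_{-1},\dots,v_{n+1}$.
The neighborhood of $w_1$ in a cup contains $u_{n+1}$ and $v_{-1}$ but neither $u_{-1}$ nor $v_{n+1}$. Since it is an interval, $u_{n+1}$ is next to $v_{-1}$.
A cap shows in the same way that $v_{n+1}$ is next to $u_{-1}$. Either fact gives Claim \ref{claimK}.

\begin{claim}\label{claimW}
For a cup $i<j<k$, the vertices $w_1,w_2,w_3$ appear in this order on the counterclockwise arc from $v_k$ to $u_i$.
\end{claim}

Restrict the drawing to $K$ and the pocket $W$ of this cup. Around the circle, maximal runs of vertices of $W$ alternate with maximal runs of vertices of $K$.
No vertex of $W$ is adjacent to $u_0$. By Lemma \ref{lemGap}, every run of $W$ is therefore next to the run containing $u_0$, so $W$ has at most two runs.

Suppose that there are two, say $W'\ni w_0$ and $W''$.
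A walk as in Lemma \ref{lemGap} that starts in $W'$ cannot pass through $W''$.
Hence, if a vertex of $W'$ has a neighbor in a run of $K$, then it is adjacent to the vertex of that run next to $W''$.
For $w_0$ this says that $u_{-1}$ is next to $W''$. So the two vertices of $K$ next to $W''$ are among $v_{n+1},u_{-1},u_0$.
Each of $w_1,w_2,w_3$ has neighbors in $K$, and has none among these three. Thus $w_1,w_2,w_3\in W''$.

Whether $W$ has one run or two, the vertices $w_1,w_2,w_3$ therefore lie in the same gap between consecutive vertices of $K$.
This gap is not inside $K[u_i,v_i]$, since otherwise the neighbors of $w_1$ would include both ends of its list, and hence all of $K$. Likewise it is not inside $K[u_k,v_k]$. So it is on the arc from $v_k$ to $u_i$.

The walk from $w_2$ to $u_j$ given by Lemma \ref{lemGap} avoids the neighbor $u_{n+1}$ of $w_2$, so it runs counterclockwise. It also avoids $w_1$, which is adjacent to $u_j$. Hence $w_1$ precedes $w_2$.
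Similarly, the walk from $w_2$ to $v_j$ runs clockwise and avoids $w_3$, so $w_3$ follows $w_2$.
This proves Claim \ref{claimW}.

\smallskip
For $r\in[n]$, let $\ell_r$ be the line directed from $v_r$ to $u_r$.
Its direction is, up to a constant, the average of the arguments of $u_r$ and $v_r$. By Claim \ref{claimK}, these directions increase with $r$ and vary by less than $\pi$.
After a rotation, each $\ell_r$ is directed to the right and has an equation $y=s_rx+t_r$, where $s_1<\dots<s_n$.

Let $i<j<k$ be a cup. By Claim \ref{claimW}, the nine points
\[
v_i,v_j,v_k,\quad w_1,w_2,w_3,\quad u_i,u_j,u_k
\]
are in counterclockwise order.
Example \ref{egTrap} applies to the first six, with the non-edge $v_jw_2$, and to the last six, with the non-edge $w_2u_j$.
These are the two hypotheses of Lemma \ref{lemChain}.
Hence $\ell_i\cap\ell_k$ is strictly on the same side of $\ell_j$ as $u_k$, that is, above $\ell_j$. This is inequality \eqref{eqCup}.

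For a cap, the same argument with $u$ and $v$ exchanged puts $\ell_i\cap\ell_k$ strictly below $\ell_j$.
Thus the points $(s_r,t_r)$ are a monotone realization of $\omega$.
\end{proof}

\subsection{Drawing $H_\omega$}\label{subDraw}

We will certify that a non-edge meets the outer face in one of two ways.
Either it crosses a \df{slit}, which is a segment that starts outside the convex hull of the vertices and avoids the drawing, or the following observation applies.
\begin{itemize}
\item[(A)] Let $x$ be a vertex of the convex hull. A non-edge that leaves $x$ outside the convex cone spanned by the edges at $x$ meets the outer face near $x$.
\end{itemize}

\begin{prop}\label{propCircular}
If $\omega$ has a monotone realization, then $H_\omega$ has a circular representation.
\end{prop}

\begin{proof}
Let $(s_r,t_r)$ be the realization. Add numbers $s_{-1}<s_0<s_1$ and $s_{n+1}>s_n$, with $t_r=0$ for the new indices.
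Let $\alpha_r=s_r+\eta t_r$ and $\beta_r=s_r-\eta t_r$, where $\eta>0$ is small enough that both sequences increase.
For a triple $i<j<k$ and $\mu$ as in \eqref{eqCup}, let
\[
\alpha^*=(1-\mu)\alpha_i+\mu\alpha_k,\qquad \beta^*=(1-\mu)\beta_i+\mu\beta_k .
\]
Both tend to $s_j$ as $\eta\to0$. By \eqref{eqCup}, we can fix $\eta$ so that every cup satisfies
\begin{equation}\label{eqBetween}
\alpha_j<\alpha^*<\alpha_{j+1},\qquad \beta_{j-1}<\beta^*<\beta_j,
\end{equation}
and every cap satisfies the same with $\alpha$ and $\beta$ exchanged.

We work on the unit circle in $\mathbb{C}$. Choose distinct points of the circle, called sites: the points $1$ and $-1$, one point of the open lower semicircle for each cup, one point of the open upper semicircle for each cap, and one point for each marker.
Choose a small disk around each site that is disjoint from the convex hull of the other disks.
Place each marker at its site. Place $u_r$ at argument $\delta\alpha_r$ and $v_r$ at argument $\pi+\delta\beta_r$. The parameter $\delta>0$ is chosen last, and all statements below are for sufficiently small $\delta$.

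We describe the pocket of a cup $i<j<k$. Caps are treated in the same way after a half turn.
Let the site be $z$, with argument $\theta$. Place $w_1,w_2,w_3$ at arguments
\[
\theta+\delta\kappa s_i,\qquad\theta+\delta\kappa s_j,\qquad\theta+\delta\kappa s_k,
\]
where $\kappa>0$. Let $p$ be the crossing of $w_1u_i$ and $w_3u_k$, and let $q$ be the crossing of $w_1v_i$ and $w_3v_k$.
By similar triangles, $|pw_1|/|pu_k|=|w_1w_3|/|u_iu_k|$, which tends to $\kappa(s_k-s_i)/(\alpha_k-\alpha_i)$ as $\delta\to0$.
So $p$ tends to an interior point $p^0$ of the chord from $z$ to $1$. Likewise $q$ tends to an interior point $q^0$ of the chord from $z$ to $-1$.
Fix $\kappa$ so small that $p^0$ and $q^0$ are interior to the disk around $z$.

The maps $f_p$ and $f_q$ converge, with their derivatives, to $f_{p^0}$ and $f_{q^0}$. Hence, as functions of the argument, they are affine up to an error $o(\delta)$ on the arc from $w_1$ to $w_3$.
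So $f_p(w_2)$ has argument $\delta\alpha^*+o(\delta)$, and $f_q(w_2)$ has argument $\pi+\delta\beta^*+o(\delta)$. By \eqref{eqBetween},
\begin{equation}\label{eqEnds}
\begin{gathered}
f_p(w_1)=u_i,\quad f_q(w_1)=v_i,\qquad f_p(w_3)=u_k,\quad f_q(w_3)=v_k,\\
f_p(w_2)\text{ is between }u_j\text{ and }u_{j+1},\qquad f_q(w_2)\text{ is between }v_{j-1}\text{ and }v_j.
\end{gathered}
\end{equation}

Fix points $z^-$ before $z$ and $z^+$ after $z$, on the circle and inside the disk around $z$.
Fix $w_0$ on the circle between $z^-$ and $z$, so close to $z$ that
\begin{itemize}
\item the chord $w_0z$ has $p^0$, $q^0$, $z^-$, and $z^+$ strictly on one side,
\item $f_{p^0}(w_0)$ lies on the open lower semicircle after all sites of that open semicircle, and
\item $f_{q^0}(w_0)$ lies on the open upper semicircle.
\end{itemize}
The slits of the pocket are the segment from $z^+$ to $p$ and the segment from $z^-$ to $q$, without the endpoints $p$ and $q$.

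Consider a chord from a vertex $w$ of the pocket to a vertex $y$ outside the pocket. It meets the first slit exactly when it strictly separates $z^+$ from $p$, that is, when $y$ precedes $f_p(w)$ on the arc from $z^+$ to $z^-$. Similarly, it meets the second slit exactly when $y$ follows $f_q(w)$. Thus:
\begin{itemize}
\item[(B)] The chord $wy$ avoids both slits if and only if $y$ is on the closed counterclockwise arc from $f_p(w)$ to $f_q(w)$.
\end{itemize}

We check that the edges avoid these slits.
An edge with no end in the pocket avoids the disk around $z$, which contains the slits.
An edge with both ends in the pocket avoids them by the first condition on $w_0$.
The other edges at $w_1,w_2,w_3$ avoid them by \eqref{eqEnds} and (B). This includes the edges to pockets of caps, which lie on the upper semicircle.
The edge $w_0u_{-1}$ avoids them by (B) and the last two conditions on $w_0$.
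So all slits lie in the outer face.

Finally, we check the non-edges.
Those with an end at a marker meet the outer face by (A), since no vertex lies between the two neighbors of a marker.
Consider a non-edge $w_0y$. If $y$ follows $u_{-1}$ on the arc from $z^+$ to $z^-$, then (A) applies at $w_0$. Otherwise $y$ is near a site of the open lower semicircle and precedes $f_p(w_0)$, so the non-edge crosses a slit.
Every remaining non-edge joins one of $w_1,w_2,w_3$ to a vertex of $K$ or of another pocket of the same kind. It crosses a slit by \eqref{eqEnds} and (B).
\end{proof}

Off the circle, the vertex $w_2$ has one more degree of freedom, and the measurement fails.

\begin{prop}\label{propConvex}
For every orientation $\omega$, the graph $H_\omega$ has a convex representation.
\end{prop}

\begin{proof}
Repeat the last construction with $s_r=r$ and $\eta=0$, and move the vertex $w_2$ of each pocket radially outward by $\tau\delta$. Here $\tau>0$ is small and is fixed just before $\delta$.

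The vertices remain in convex position. Indeed, the angles that $w_1w_2$ and $w_2w_3$ make with the tangent at $z$ are $O(\tau)+o(1)$. The sides of the convex hull just before $w_1$ and just after $w_3$ make angles with this tangent that are bounded below independently of $\tau$ and $\delta$.

Consider a cup. Before the move, the line from $w_2$ through $p$ ended within $o(\delta)$ of $u_j$, and the line through $q$ ended within $o(\delta)$ of $v_j$.
Since $z$ is on the lower semicircle, the chord from $z$ to $1$ leans forward from the inward normal at $z$, and the chord to $-1$ leans backward.
So after the move, the line from $w_2$ through $p$ enters the circle later by $c\tau\delta+o(\delta)$, and the line through $q$ enters it earlier by $c'\tau\delta+o(\delta)$, for constants $c,c'>0$.
Their far ends move in the same directions, by proportional amounts.
For small $\tau$, these ends therefore lie between $u_j$ and $u_{j+1}$ and between $v_{j-1}$ and $v_j$.
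With these two points in place of $f_p(w_2)$ and $f_q(w_2)$, both \eqref{eqEnds} and (B) hold, and the rest of the verification is unchanged. Caps are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCircle}]
By Propositions \ref{propSound} and \ref{propCircular}, the graph $H_\omega$ has a circular representation if and only if $\omega$ has a monotone realization. By Proposition \ref{propConvex}, it always has a convex representation.

For an explicit example, let $n=4$, let $123$, $234$, and $134$ be cups, and let $124$ be a cap.
The first two cups force any monotone realization to be a convex chain, in which $124$ is a cup.
So this graph $H_\omega$, which has $42$ vertices, has a convex representation and no circular one.
\end{proof}

\section{Representations in arbitrary position}\label{secGeneral}

In this section the vertices of a clique may lie anywhere, and they will themselves realize $\omega$.
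Subsection \ref{subSeparate} gives a two-vertex gadget that forces a separating line.
We use it for outside representations in Subsection \ref{subEncode}, and pass to an arbitrary obstacle in Subsection \ref{subAny}.

\subsection{Forcing a separating line}\label{subSeparate}

\begin{lemma}\label{lemSeparate}
In an outside representation, let a clique be partitioned into nonempty sets $S$ and $T$.
Let $v$ and $v'$ be adjacent vertices outside the clique whose neighborhoods in the clique are $S$ and $T$, respectively.
Then $\conv S$ and $\conv T$ are disjoint.
\end{lemma}

\begin{proof}
Let $R$ be the complement of the outer face. No non-edge is contained in $R$.
A triangle whose boundary is in $R$ is contained in $R$, so $R$ contains the convex hull of every clique.

No vertex $t\in T$ lies in $\conv S$, since otherwise the non-edge $vt$ would lie in $\conv(S\cup\{v\})\subseteq R$. Likewise no vertex of $S$ lies in $\conv T$.
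So if the lemma fails, then an edge $s\bar s$ of $S$ crosses an edge $t\bar t$ of $T$ at a point $x$.
The segments from $x$ to the six vertices $s,\bar s,t,\bar t,v,v'$ lie in $R$. Hence $R$ contains the triangle $xyz$ for every edge $yz$ among these vertices.

Choose affine coordinates with origin $x$, in which $s\bar s$ is horizontal and $t\bar t$ is vertical. Name the points so that $v$ is in the first quadrant and $s,t$ are on the positive axes.
Let $\alpha$ and $\beta$ be the linear functions with $\alpha(s)=\alpha(\bar t)=1$ and $\beta(\bar s)=\beta(t)=1$.

\begin{claim}\label{claimSide}
$\alpha(v)>1>\beta(v)$.
\end{claim}

If $\alpha(v)\leq1$, then $v\bar t$ crosses the horizontal axis between $x$ and $s$. This non-edge is then covered by the triangles $xvs$ and $xs\bar t$, which is impossible.
If $\beta(v)\geq1$, then $v\bar s$ crosses the vertical axis at or beyond $t$. The non-edge $vt$ then lies in the triangle $vs\bar s$, which is also impossible. This proves the claim.

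Exchanging the roles of $S$ and $T$ gives a corresponding statement for $v'$ in each quadrant. We need two cases of it. If $v'$ is in the first quadrant, then $\beta(v')>1>\alpha(v')$. If $v'$ is in the third quadrant, then $\alpha(v')>1$.

Suppose that $v'$ is below the horizontal axis. Then $\alpha(v')>1$. In the third quadrant this was just noted. In the fourth quadrant it holds because the non-edge $v's$ does not lie in the triangle $xs\bar t$.
So the edge $vv'$ crosses the horizontal axis at a point where $\alpha>1$, that is, beyond $s$. But then the non-edge $v's$ lies in the triangle $xvv'$, a contradiction.
Hence $v$ and $v'$ are on the same side of $s\bar s$. By symmetry they are on the same side of $t\bar t$, so both are in the first quadrant.

Now $\alpha-\beta$ is positive at $s$ and $v$, and negative at $v'$ and $t$.
So the ray from $x$ through $v'$ crosses the segment $vt$ at a point $y$.
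Since $\beta(y)\leq1<\beta(v')$, the point $y$ lies between $x$ and $v'$.
Thus the non-edge $vt$ is covered by the triangles $xvv'$ and $xv't$, a contradiction.
\end{proof}

\subsection{Encoding an orientation}\label{subEncode}

Describing an order type by the subsets cut off by lines is a known source of hardness; see \cite{TGS,BEKMW}. Lemma \ref{lemSeparate} makes this description available to us.

Fix an orientation $\omega$ on $[n]$. For $i<j$ and $A\subseteq\{i,j\}$, let
\[
S_{ij}^A=A\cup\{k\in[n]\setminus\{i,j\}:\omega(i,j,k)=+\},\qquad T_{ij}^A=[n]\setminus S_{ij}^A.
\]
The graph $G_\omega$ has a clique $[n]$. For each choice of $i,j,A$ for which both sets are nonempty, it has two further adjacent vertices $v,v'$, whose neighborhoods in $[n]$ are $S_{ij}^A$ and $T_{ij}^A$.
There are no other edges. This graph has $O(n^2)$ vertices.

\begin{prop}\label{propRead}
In every outside representation of $G_\omega$, the clique $[n]$ realizes $\omega$ or $-\omega$.
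\end{prop}

\begin{proof}
Let $\omega'$ be the orientation realized by the clique, and fix $i<j$.
For each $A\subseteq\{i,j\}$ there is an affine function $g_A$ that is positive on $S_{ij}^A$ and negative on $T_{ij}^A$. This follows from Lemma \ref{lemSeparate}, or is trivial if one of the sets is empty.
The four pairs $(g_A(i),g_A(j))$ lie in the four open quadrants, so some convex combination $g$ of the $g_A$ vanishes at both $i$ and $j$.
At every other vertex $k$, the sign of $g$ is $\omega(i,j,k)$.
Hence the product $\omega(i,j,k)\,\omega'(i,j,k)$ does not depend on $k$.
This product is symmetric in $i,j,k$, and we have shown that it agrees on triples that share two elements. So it is constant.
\end{proof}

\begin{prop}\label{propBuild}
If $\omega$ is realizable, then $G_\omega$ has an outside representation.
\end{prop}

\begin{proof}
Place the clique at a realization of $\omega$.
For each pair $v,v'$, a small perturbation of the line through $i$ and $j$ gives a line $L$ that strictly separates the corresponding sets $S$ and $T$.
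We may choose these lines so that no two are parallel and none is parallel to a diagonal of the square $Q=[-\rho,\rho]^2$.
For large $\rho$, let $y$ be one of the two points where $L$ crosses the boundary of $Q$, and let $d$ be the unit vector along $L$ that points out of $Q$ at $y$.

Let $pq$ be a segment of length $\gamma\eps$ on the boundary of $Q$ with midpoint $y$, where $q$ is on the same side of $L$ as $S$.
Place $v$ at $p+\eps d$ and $v'$ at $q+\eps d$, and attach the parallelogram $pqv'v$ to $Q$.
For small $\eps$, the union $\Pi$ of $Q$ and all these parallelograms is a simple polygon.

A segment in $\Pi$ from $v$ to a point outside its parallelogram must pass through $pq$. Conversely, every segment from $v$ through $pq$ to a point of $Q$ lies in $\Pi$.
As $\eps\to0$, the cone at $v$ spanned by $pq$ tends to a cone with apex $y$ that is bounded by $L$ and lies on the side of $S$.
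The cone at $v'$ tends to such a cone on the side of $T$.
The angles of these limit cones are positive, do not depend on $\rho$, and tend to $0$ with $\gamma$.

Let $y'$ be the point chosen for another pair. Since the lines are not parallel, the angle between $L$ and the segment $yy'$ has a positive limit as $\rho\to\infty$.
Fix $\gamma$ so that the angles of all the cones are smaller than all these limits.
Next fix $\rho$ so large that, at each point $y$, the set $S$ is interior to the first cone, the set $T$ is interior to the second, and all other points $y'$ are outside both.
Finally take $\eps$ small.

Now the segment between two vertices lies in $\Pi$ exactly when they are adjacent.
The complement of $\Pi$ is connected and unbounded, so it lies in the outer face, and it meets every non-edge.
A non-edge that meets the outer face still does so after a small perturbation of the vertices, so we can arrange that no three are coll'{}inear.
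\end{proof}

\subsection{From the outer face to any face}\label{subAny}

Let $2G$ be the disjoint union of two copies of $G$. Arguments with disjoint copies are common in the study of obstacle numbers, and we include the short proof that we need.

\begin{lemma}\label{lemDouble}
A graph $G$ has an outside representation if and only if $2G$ has obstacle number at most $1$.
Moreover, every representation of $2G$ with one obstacle restricts to an outside representation of one of the copies.
\end{lemma}

\begin{proof}
Two outside representations of $G$ on opposite sides of a line form an outside representation of $2G$.

Conversely, suppose that a face $F$ of a drawing of $2G$ meets every non-edge.
If $F$ lies in the outer face of the drawing of one of the copies, we are done.
Otherwise $F$ is in the interior of the convex hull of each copy.
Let $x$ be a vertex of the convex hull of the whole drawing, say in the first copy.
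A tangent from $x$ to the convex hull of the second copy touches it at a vertex $y$.
Then $xy$ is a non-edge that misses $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
A reflection turns a realization of $-\omega$ into a realization of $\omega$.
So by Propositions \ref{propRead} and \ref{propBuild}, the orientation $\omega$ is realizable if and only if $G_\omega$ has an outside representation.
By Lemma \ref{lemDouble}, this holds if and only if $2G_\omega$ has obstacle number at most $1$.
Hardness of both problems now follows from Theorem \ref{thmMnev}.
\end{proof}

\section{Concluding remarks}\label{secConcluding}

\subsection{The size of coordinates}

Goodman, Pollack, and Sturmfels showed that there are realizable orientations on $n$ elements for which every realization with integer coordinates has a coordinate of absolute value $2^{2^{\Omega(n)}}$ \cite{GPS}.
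The graph $2G_\omega$ has $O(n^2)$ vertices. By Lemma \ref{lemDouble} and Proposition \ref{propRead}, every representation of it with one obstacle contains a realization of $\omega$ or $-\omega$. This gives the following.

\begin{corollary}
For infinitely many $N$, there is a graph with $N$ vertices and obstacle number $1$ such that every representation with one obstacle and integer vertices has a coordinate of absolute value $2^{2^{\Omega(\sqrt N)}}$.
\end{corollary}

\subsection{More obstacles}

Theorem \ref{thmMain} shows that computing the obstacle number is $\ER$-hard, and so is approximating it within a factor smaller than $2$.
It does not cover a fixed larger number of obstacles, because disjoint copies of a graph may share an obstacle.

\begin{Q}
For fixed $h\geq2$, is it $\ER$-hard to decide whether a graph has obstacle number at most $h$? Is it hard to distinguish obstacle number $1$ from obstacle number greater than $h$?
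\end{Q}

\subsection{Convex position}

Convex representations lie between the two settings that we have shown to be hard, and neither reduction applies to them.
Every graph $H_\omega$ has one, while the clique of $G_\omega$ is usually forced out of convex position.

\begin{Q}
Is deciding whether a graph has a convex representation in NP?
\end{Q}

\end{document}
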